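# Gardner physics from jamming criticality, for every compression history

Claude

*Autonomous unpublished manuscript*

**Significance.** Jammed packings of spheres contain anomalously many pairs that almost touch. Simulations also suggest that the way to jamming always leads through a complex landscape. We prove that the first fact forces the second. The argument uses neither equilibrium nor mean-field theory, so it covers the far-from-equilibrium protocols by which amorphous solids are made.

**Abstract.** Numerical work on hard disks indicates that Gardner physics precedes jamming however the system is prepared. We derive such a statement from one structural input, the divergence $g(h)\propto h^{-\gamma}$ of the gap distribution. Our inequalities are exact for any dimension $d\ge2$, system size and protocol. Interrupt a compression at any stage and randomise the contact distances by an arbitrarily small amount $r$. At a typical gap of width $h$, the configuration can then still be steered to at least of order $rh^{-\gamma}$ jammed states of the same system. The number of such states is exponential in system size when many gaps are used together. At finite pressure, the same ratio bounds the separation of clones relative to their vibrations. A local version holds for strictly additive polydisperse disks.

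---

Hard particles compressed to infinite pressure jam at a density that depends on their preparation. Their local structure is much less sensitive. The fraction of neighbouring pairs with a positive gap smaller than $h$ behaves as

$$G(h)\simeq A\,h^{1-\gamma},\qquad \gamma\approx0.41. \tag{1}$$

This law is observed in amorphous packings in two and three dimensions, along the jamming line, and for very different algorithms [1–3]. Mechanical stability arguments require $\gamma\ge1/(2+\theta)$, where $\theta$ is the exponent of the distribution of weak forces [4, 5].

Mean-field theory obtains $\gamma=0.41269\ldots$ from the Gardner phase, in which a glass basin breaks into many marginally stable states [6, 7]. That calculation follows a glass quasi-statically in infinite dimensions. Franz and Parisi asked whether replica symmetry breaking is necessary for the singularity, and found no singularity in a convex model [8].

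Far from equilibrium and in physical dimensions, the evidence is numerical. Liao, Berthier, Zhou and Xu found a dynamic Gardner crossover in hard disks for all the preparations they simulated, and concluded that jamming is always approached through a landscape of growing complexity [9]. Related observations exist for compression algorithms [10, 11] and, recently, for random organization dynamics [3]. Simulations can only test protocols one at a time, and localised defects can imitate Gardner signatures [12]. Rigorous results on the marginality of dynamically reached states concern mean-field models [13].

Here we show that Eq. (1) itself implies a complex landscape, for every protocol and at every stage of the compression, and we bound how fast the complexity grows. The basic step is related to Wegner's estimate [14] and to the bounds on slack used in smoothed analysis [15, 16]. Those arguments show that near coincidences are rare. We use the idea in reverse: near contacts are abundant, so there must be many states to select from.

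## Results

### Sample preparation

We consider $N$ hard spheres in a periodic box. A pair $\alpha$ has centre distance $y_\alpha$, contact distance $b_\alpha$ and gap $y_\alpha-b_\alpha$. It is *open* if the gap is positive.

We cut the history at an arbitrary cloning time $t_s$. Before $t_s$ anything is allowed, including swap moves, quenches and aging. Only the configuration reached matters. After $t_s$ the system follows an arbitrary protocol, random or deterministic.

Some randomness in the constraints is needed, since small gaps could otherwise be built in by hand. We introduce it as *wear*. At time $t_s$ we choose a list of $N_p$ pairs, for instance all neighbours. We reduce the contact distance of each by an independent amount, uniform in $[0,r]$. The amplitude $r$ is arbitrary, and may be far below the typical gap at $t_s$. This makes the spheres very slightly non-additive. Additive disks are treated in the last subsection.

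At jamming, a listed pair is a *near contact* if both spheres belong to the backbone and its gap lies in $(0,h]$. Let $G(h)>0$ be the probability that a randomly chosen listed pair ends as a near contact. Our bounds depend on the ratio

$$M=\frac{r\,G(h)}{h}. \tag{2}$$

The theorems hold whatever the form of $G$. Under Eq. (1), $M\simeq Arh^{-\gamma}$ diverges as $h\to0$ for every fixed $r$.

### Counting states upon compression

A jammed state remains jammed when the contact distance of an open pair is lowered. Suppose, then, that we repeat a run from $t_s$ with $b_\alpha$ raised to a value $b'$ in its wear interval, and with all other contact distances unchanged. If $\alpha$ ends open, the outcome is a jammed state of the *original* system.

Let $K_{b'}(X)$ be the probability that this run ends in the state $X$. We define the number of *selectable states* by

$$\mathcal C=\sum_X\ \sup_{b_\alpha\le b'<y_\alpha(X)}K_{b'}(X), \tag{3}$$

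where $X$ runs over states with both spheres of $\alpha$ in the backbone. In information theory this is called a Shtarkov sum.

Every term is at most one, so the original system has at least $\mathcal C$ jammed states. In a basin with a single minimum, $\mathcal C\le1$. We also have $\mathcal C\le1$ if each state is reached with the probability it would have without the constraint $\alpha$. Thus $\mathcal C$ is not increased by rare outcomes, or by defects whose state is chosen independently of $b_\alpha$.

**Theorem 1.** *For any configuration at $t_s$, any protocol and any $0<\varepsilon<1$,*

$$\Pr\big[\,\mathcal C\ge\varepsilon M\ \big|\ \alpha\text{ is a near contact}\,\big]\ge1-\varepsilon. \tag{4}$$

The proof is in Supplementary Section A. If $\mathcal C\le1$ always, the theorem gives $G(h)\le h/r$, which excludes $\gamma>0$. A simple basin therefore cannot produce jamming criticality, whichever algorithm is used.

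Conversely, under Eq. (1) a typical near contact has at least of order $rh^{-\gamma}$ selectable states. In a finite system Eq. (1) extends down to $h\sim N^{-1/(1-\gamma)}$ [1], which gives $\mathcal C\gtrsim rN^{0.70}$. Since $t_s$ is arbitrary, there is no stage at which the fate of a large system has been decided.

The inequality cannot be improved without further input. Suppose that the values of $y_\alpha$ in $m$ states lie in the wear interval, more than $h$ from each other and from its lower end, and that the protocol picks the first value above $b_\alpha$. Then $M=m$, and $\mathcal C$ is uniform on $\{1,\dots,m\}$.

Using many near contacts together gives an extensive complexity. For a set $T$ of listed pairs, define $\mathcal C_T$ as in Eq. (3), with the supremum over all contact distances of $T$ in their wear intervals that leave all of $T$ open. The states counted are jammed states of one system, that in which the pairs of $T$ are fully worn.

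**Theorem 2.** *Let $k=\lceil GN_p/2\rceil$. With probability at least $G/2$, a run has at least $k$ near contacts. Given this event, choose $k$ of them at random to form $T$. Then, with probability at least $1-\varepsilon$,*

$$\mathcal C_T\ \ge\ \frac{\varepsilon G}{2}\left(\frac{M}{2e}\right)^{k}. \tag{5}$$

The conditioning event has probability tending to one if the fraction of near contacts is self-averaging. Assume $G(h)\ge Ah^{1-\gamma}$ at the width $h=(Ar/2e^2)^{1/\gamma}$. Then $M\ge2e^2$, and for $N_p\to\infty$

$$\frac{\ln\mathcal C_T}{N_p}\ \ge\ \frac A2\left(\frac{Ar}{2e^2}\right)^{(1-\gamma)/\gamma}-o(1). \tag{6}$$

The exponent is approximately $1.42$. Under the marginal stability relation $\gamma=1/(2+\theta)$ it equals $1+\theta$, so the bound scales like the fraction of contact forces smaller than $r$.

### Dynamic Gardner crossover

The main diagnostic of Ref. [9] compares the distance between clones with the distance travelled by one clone. We now bound this comparison at finite pressure.

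Consider Monte Carlo, Brownian or Newtonian dynamics under any prescribed pressure schedule, and any observation window after $t_s$. Here a near contact is a listed pair whose gap stays in $(0,h]$ throughout the window, without collision. For Monte Carlo dynamics, this means that no attempted move makes the pair overlap. We define $G$ and $M$ accordingly.

Clones that differ only in their random numbers cannot separate under every protocol, since they coincide when the protocol is deterministic. We therefore let them also differ in the wear of one pair. Take a run in which $\alpha$ is a near contact. Its *sibling* is obtained by redrawing $b_\alpha$ and the random numbers, conditionally on $\alpha$ being a near contact again.

The two siblings have the same distribution, so neither is atypical. During the window the constraint $\alpha$ acts in neither run. Both are therefore trajectories of the same system, the one with the smaller $b_\alpha$.

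Let $\Delta^{\alpha}$ be the mean-squared change of $y_\alpha$ within one run between two times of the window. Let $\Delta^\alpha_{ab}$ be the mean-squared difference of $y_\alpha$ between siblings at any such times.

**Theorem 3.** *For any history and any window,*

$$\sqrt{\Delta^\alpha}\le h,\qquad \sqrt{\Delta^\alpha_{ab}}\ \ge\ \Big(\frac{M}{\sqrt{12}}-1\Big)h. \tag{7}$$

Ergodicity is thus broken on the scale of the window as soon as $M>4\sqrt3$. This criterion is the same for ordinary, marginal and ultrastable glasses, and needs no subtraction of aging.

Suppose that at reduced pressure $Z$ the law (1) is resolved down to a width $h\propto Z^{-\mu}$ with $\mu>0$. Then $\Delta^\alpha_{ab}/\Delta^\alpha$ grows at least as $Z^{2\gamma\mu}$. The crossover occurs no later than a pressure of order $r^{-1/(\gamma\mu)}$.

### Additive hard disks

For the disks of Ref. [9], $b_{ij}=(\sigma_i+\sigma_j)/2$, and contact distances cannot be varied one at a time. We now wear the *diameters*, by independent amounts uniform in $[r,2r]$, so that the system remains additive. We write $K_\sigma(X)$ for the probability of ending in $X$, for any reductions in $[0,3r]$. We consider isostatic outcomes (Methods), which are the generic ones [17].

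A near contact can be opened without breaking any contact. Add $\alpha$ to the contact graph and remove disks one at a time, each having at most three remaining edges, until an end of $\alpha$ is removed. A disk has three variables, two coordinates and a diameter, so each removed disk can adapt to its remaining edges. The simplest example is a pair of touching disks with three contacts each, one of which is an end of $\alpha$. Such a *peeling* exists for every near contact, unless the whole graph including $\alpha$ is 4-regular (Supplementary Section D).

We call a near contact *$n$-adjustable* if it has a peeling with the following properties:

- At most $n$ disks are removed.
- These disks and the ends of $\alpha$ were within distance $n$ of each other at $t_s$.
- Every pair involving a removed disk, apart from contacts and $\alpha$, has a gap of at least $1/n$ for some placement of the rattlers.

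**Theorem 4.** *There are constants $c,C,r_0>0$, depending only on $n$ and the range of diameters, such that the following holds for $r\le r_0$ and $h\le cr$.*

*Each $n$-adjustable near contact of an outcome $(\sigma,X)$ lies on a curve $(\sigma_t,X_t)$, $0<t\le t_0$, with $t_0$ proportional to $r$. Along it, only the removed disks change, by at most $r$ in each variable. All contacts stay closed, no overlap appears, and the gap of $\alpha$ is of order $t$.*

*Call the near contact $\lambda$-followed if, for at least half of the values of $t$, the state $X_t$ is isostatic and $K_{\sigma_t}(X_t)\ge K_\sigma(X)/\lambda$. For any history and any $\lambda\ge1$, the mean number of $\lambda$-followed near contacts per disk is at most $C\lambda h/r$.*

If the adjustable near contacts obey Eq. (1), we can take $\lambda$ of order $rh^{-\gamma}$ and almost none of them is followed. A change of at most $n$ diameters by at most $r$ then produces one of three events:

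1. The state stays jammed, but is selected more than $\lambda$ times less often, so other states coexist with it.
2. A contact force vanishes. Just before this happens, a denser jammed state lies behind an arbitrarily small barrier (Supplementary Section F).
3. The rigidity matrix becomes singular.

None of these occurs in a simple glass whose single state responds smoothly to the diameters.

## Discussion

The robustness of jamming exponents and the appearance of Gardner physics under all protocols have been reported as separate observations [3, 9]. Our results show that they are not independent. Any history that ends in a critical packing keeps selecting among a diverging number of states until the end. The conclusion of Ref. [9] thereby extends from simulated protocols in two dimensions to all such histories in any dimension, and acquires explicit growth laws.

The argument also explains why this behaviour can survive where a thermodynamic Gardner transition does not. It uses no Gibbs measure and no separation of timescales. It needs only $G(h)/h\to\infty$, and not the mean-field value of $\gamma$.

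The results have definite limits.

- We do not derive Eq. (1). To obtain a divergence, it must hold for the worn system, and in Theorem 4 for the adjustable pairs. Its observed universality makes this plausible, but these two cases have not been measured separately.
- Our clones differ in one contact distance as well as in their random numbers, and Eq. (7) concerns one pair distance rather than an average over all particles.
- We do not prove ultrametricity or a divergence of the susceptibility $\chi_{AB}$, and we do not determine the spatial extent of the rearrangements between states.

## Materials and Methods

### Model

Diameters, including worn ones, lie in a fixed interval $[\sigma_{\min},\sigma_{\max}]$ with $\sigma_{\min}>0$. The box side satisfies $L>3\sigma_{\max}$. A jammed state is a local minimum of $L$ among non-overlapping configurations, with a rigid backbone. It is specified by $L$ and the backbone positions up to translation. The constraints are polynomial, so a given system has finitely many such states. Protocols are only assumed to be measurable.

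### Isostatic states

For disks, a pair $c=(i,j)$ has bond vector $d_c=x_i-x_j+Ln_c$, with $n_c\in\mathbb Z^2$. Set

$$q_c=\tfrac12\big(|d_c|^2-b_c^2\big).$$

Pin one disk. The rigidity matrix $J$ contains the derivatives of $q_c$, for the contacts $c$, with respect to $L$ and the remaining backbone coordinates. Its entries are linear in these variables.

A state with $v$ backbone disks is *isostatic* if it satisfies four conditions:

- It has $2v-1$ contacts.
- $J$ is invertible.
- The forces $\omega$, defined by $J^{\mathsf T}\omega=\nabla L$, are positive.
- All other gaps are positive for some placement of the rattlers.

## Supplementary Information

### A. Selectable states

Let $\eta$ denote the pair $\alpha$ together with all other contact distances, and write $b=b_\alpha$. Let $\mathcal A$ be the event that $\alpha$ is a near contact. Put

$$a(b)=\Pr[\mathcal A\mid\eta,b],\qquad p(\eta)=\frac1r\int a(b)\,db,$$

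where integrals are restricted to the wear interval. The mean of $p$ is $G$. Conditioning on $\mathcal A$ reweights the law of $\eta$ by $p/G$, so

$$\langle 1/p\rangle_{\mathcal A}\le1/G. \tag{S1}$$

Given $\eta$ and $\mathcal A$, the density of $b$ is

$$\frac{a(b)}{rp}\le\frac1{rp}. \tag{S2}$$

Define $p^+(b)=r^{-1}\int_{b'\ge b}a(b')\,db'$. A state $X$ makes $\alpha$ a near contact only if $y_\alpha(X)-h\le b'<y_\alpha(X)$. Hence

$$p^+(b)=\frac1r\sum_X\int_{b'\ge b}K_{b'}(X)\,\mathbf 1\big[y_\alpha(X)-h\le b'<y_\alpha(X)\big]\,db'\ \le\ \frac hr\,\mathcal C .$$

By Eq. (S2), $p^+/p$ is the complementary distribution function of $b$. It is therefore uniform on $[0,1]$, given $\eta$ and $\mathcal A$. Using Eq. (S1),

$$\Pr[\mathcal C<\varepsilon M\mid\mathcal A]\le\Pr[p^+<\varepsilon G\mid\mathcal A]\le\varepsilon G\,\langle1/p\rangle_{\mathcal A}\le\varepsilon .$$

This proves Theorem 1. ∎

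### B. Extensive complexity

Let $\mathcal N$ be the set of near contacts of a run. The fraction $|\mathcal N|/N_p$ is at most one and has mean $G$. The event $|\mathcal N|\ge k$ therefore has probability $\pi\ge G/2$.

Now let $\eta$ denote $T$ together with the contact distances outside $T$, and define

$$Q(\eta)=r^{-k}\int db_T\sum_XK_b(X)\,\frac{\mathbf 1[T\subset\mathcal N]}{\binom{|\mathcal N|}{k}} .$$

For a given $X$, the condition $T\subset\mathcal N$ confines $b_T$ to a cube of side $h$. The binomial coefficient is at least one, so

$$Q\le(h/r)^k\,\mathcal C_T .$$

Given $|\mathcal N|\ge k$, the law of $\eta$ has density $Q/\pi$ with respect to the counting measure on $T$ times the original law of the other contact distances. Consequently

$$\langle1/Q\rangle\le\frac1\pi\binom{N_p}{k}\le\frac2G\left(\frac{2e}{G}\right)^k .$$

By Markov's inequality, $Q\ge(\varepsilon G/2)(G/2e)^k$ with probability at least $1-\varepsilon$. Combining this with the upper bound on $Q$ proves Theorem 2. ∎

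### C. Separation of siblings

The first bound in Eq. (7) follows from the definition of a near contact. Equations (S1) and (S2) hold unchanged for the finite-pressure event $\mathcal A$.

Given $\eta$, the contact distances $b$ and $b'$ of the siblings are independent, with the density (S2). Thus $\Pr[|b-b'|\le u]\le2u/(rG)$, and

$$\langle(b-b')^2\rangle\ge\int_0^{rG/2}2u\Big(1-\frac{2u}{rG}\Big)\,du=\frac{(rG)^2}{12}.$$

At any times in the window, $|y_\alpha-y'_\alpha|\ge|b-b'|-h$. The triangle inequality for root-mean-square values proves Theorem 3. ∎

### D. Local deformations of additive disks

**Existence of a peeling.** The rows of $J$ are independent and invariant under translations. Any $v$ disks therefore share at most $2v-1$ contacts.

Suppose that the peeling gets stuck before reaching $\alpha$. The remaining $v$ disks all have degree at least four and share at most $2v$ edges, including $\alpha$. They must form a 4-regular graph with $2v-1$ contacts. The rows of these contacts span a space containing $\nabla L$, so they alone carry the force. Since all forces are positive, this graph is the whole backbone.

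**The curve.** Assign each edge to the disk whose removal deletes it. In the variables $(x_i,\sigma_i)$ of that disk, the gradient of the corresponding $q_c$ is proportional to $(\hat d_c,-\tfrac12)$, where $\hat d_c$ is the unit vector from the neighbour to the disk. For $c=\alpha$ there is a correction $O(h)$.

Neighbours cannot overlap, so their directions differ by an angle that is bounded below. Three distinct points of a circle are never collinear. The at most three gradients assigned to a disk are therefore uniformly independent. For each disk, select as many of its variables as it has assigned edges, so as to maximise the corresponding minor.

This gives $m\le3n$ variables $z$ and $m$ functions, namely $q_\alpha$ and the $q_c$ of the $m-1$ contacts involving removed disks. Their Jacobian $D$ is block triangular, and its inverse is bounded in terms of $n$ and the range of diameters.

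Hold all other variables fixed. By the implicit function theorem, the equations $q_c=0$ and $q_\alpha=t$ define a holomorphic curve $z(t)$ on a complex disc of fixed radius. On this disc $z'$ is bounded and $|\det D|$ varies by at most a constant factor.

The starting point has $t=s\le h'$, where $h'=2\sigma_{\max}h$. Take $t_0=2\sigma_{\max}cr$, with $c$ and $r_0$ small enough. Then $h'\le t_0$, the curve is defined for $|t|<2t_0$, and each variable changes by at most $r$ on $[0,t_0]$. The clearance $1/n$ prevents overlaps.

The ordered list of removed disks, the pair $\alpha$ and the selected variables form the *type* of the deformation. When several types are available, we choose one by a fixed rule. The disks involved were close at $t_s$, so there are at most $C_1N$ types.

**A polynomial inequality.** We need a Remez-type bound, of the kind studied in Ref. [18].

*Lemma. Let $f$ be holomorphic for $|t|<2$, and either constant or taking each value at no more than $P$ points. For every measurable $E\subset[0,1]$ of length at least $1/2$,*

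$$\sup_{[0,1]}|f|\le C_P\int_E|f|\,dt .$$

*Proof.* The constant case is immediate. If the bound failed, there would be non-constant $f_l$ with $\sup_{[0,1]}|f_l|=1$ and $\int_{E_l}|f_l|\to0$. Along a subsequence, the points where $f_l$ equals 0 or 1 converge to a finite set.

Montel's theorem states that holomorphic functions omitting two values form a normal family. A further subsequence therefore converges locally uniformly away from that finite set. The limit $f$ is finite, because $|f_l|\le1$ on $[0,1]$. By the maximum principle, the convergence extends across the finite set.

Thus $\sup_{[0,1]}|f|=1$, and $f$ has finitely many zeros on $[0,1]$. The integrals $\int_{E_l}|f|$ are then bounded away from zero, which is a contradiction. ∎

We apply the lemma, after rescaling $t$, to $f(t)=\det J(z(t))$. Only $m-1$ rows of $J$ depend on $z$, so $\det J$ is a polynomial in $z$ of degree at most $m-1$. If $f$ is not constant, each solution of $f(t)=f_0$ gives a distinct isolated solution of the $m-1$ quadratic equations $q_c=0$ together with $\det J=f_0$. Bézout's theorem bounds their number by $2^{m-1}(m-1)$.

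Since $|\det D|$ is constant up to a bounded factor, the weight $w(t)=|\det J|/|\det D|$ satisfies

$$\sup_{[0,t_0]}w\le\frac{C_2}{t_0}\int_Ew\,dt\qquad\text{whenever }E\subset[0,t_0],\ |E|\ge t_0/2. \tag{S3}$$

### E. Counting followed near contacts

Fix a type and a labelled contact graph $B$. Pin the end of $\alpha$ that is not removed, and unwrap the positions along a fixed spanning tree of $B$, so that each state is represented once.

Changing variables from the positions and $L$ to the $q_c$ gives, for any nonnegative function $\phi$ on isostatic states,

$$\int d\sigma\sum_{X\text{ with graph }B}\phi=\int d\sigma\,dx\,dL\ |\det J|\prod_{c\in B}\delta(q_c)\ \phi .$$

Next, replace $z$ by the $m$ functions of Section D. Along the curves defined there, this measure becomes $d\nu\,w(t)\,dt$. Here $d\nu$ is a measure on curves, which involves only the fixed variables and the contacts that do not touch removed disks. Distinct curves are disjoint, because $D$ is invertible along them.

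On a given curve, put $\kappa(t)=K_{\sigma_t}(X_t)$ if $X_t$ is isostatic, and $\kappa(t)=0$ otherwise. If the starting point $s$ is $\lambda$-followed, then $\kappa(s)\le\lambda\kappa(t)$ on a set of length at least $t_0/2$. Equation (S3) gives

$$\kappa(s)\,w(s)\le\frac{C_2\lambda}{t_0}\int_0^{t_0}\kappa(t)\,w(t)\,dt .$$

We integrate over the followed starting points $s\le h'$ and over curves, sum over $B$, and multiply by the density $r^{-N}$ of the worn diameters. The left side becomes the probability of a followed near contact of this type. The right side is at most

$$\frac{C_2\lambda h'}{t_0}\ r^{-N}\int d\sigma\sum_XK_\sigma(X).$$

In this integral, the diameters of the removed disks range over intervals of length $3r$, and the others over intervals of length $r$. Since $\sum_XK_\sigma(X)\le1$, the expression is at most $3^nC_2\lambda h'/t_0$. Summing over the $C_1N$ types proves Theorem 4. ∎

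### F. Vanishing forces

This section applies the instability mechanism of Ref. [4]. Move along the curve from its starting point, and let $t^*$ be the first value at which $X_t$ ceases to be isostatic. Suppose that $J(t^*)$ is invertible. The set $W$ of contacts with zero force at $t^*$ is then non-empty.

For $\beta\in W$, let $u^\beta$ be the displacement solving $J(t^*)u^\beta=\mathbf 1_\beta$. Its $L$ component is $\omega_\beta(t^*)=0$. Write $\delta_c(u)$ for the change of the bond vector $d_c$ under a displacement $u$, and set

$$\Gamma_\beta=\sum_c\omega_c(t^*)\,|\delta_c(u^\beta)|^2 .$$

Some $\Gamma_\beta$ is positive. Otherwise $u=\sum_{\beta\in W}u^\beta$ would change no bond outside $W$. Just before $t^*$ we would then have

$$0=u_L=\sum_{c\in W}\omega_c(t)\,\big(J(t)u\big)_c .$$

This is impossible, because $\omega_c(t)>0$ and $(J(t)u)_c\to1$.

Choose such a $\beta$. Starting from $X_t$, follow the path on which $q_\beta=\xi$ and all other contacts stay closed. Summing the constraints with weights $\omega_c(t)$ gives, as $t\to t^*$,

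$$\delta L=\omega_\beta(t)\,\xi-\tfrac12\big(\Gamma_\beta+o(1)\big)\,\xi^2+O(\xi^3).$$

The path crosses a barrier of order $\omega_\beta(t)^2$, which tends to zero, and then reaches a smaller box. Further compression leads to a local minimum of $L$ that is denser than $X_t$. ∎
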